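\documentclass{article}
\usepackage{theorem,amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\K}{{\cal K}}
\newcommand{\G}{{\cal G}}
\newcommand{\A}{{\cal A}}
\newcommand{\D}{{\cal D}}
\newcommand{\T}{{\cal T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent P r o o f. }
\newcommand{\epf}{\hfill$\Box$\medskip}
\begin{document}
\title{The sharp regularity of solutions to elliptic systems in convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small{\bf Key words}: elliptic systems, Stokes system, elasticity, convex polyhedra, operator pencils

{\bf MSC (2020)}: 35J57, 35B65, 35Q35, 74G70}

\begin{abstract}
We study the Dirichlet and Neumann problems for self-adjoint second order elliptic systems with constant coefficients, including elasticity and the Stokes system, in a convex polyhedral cone of $\R^3$. We prove that the operator pencil at the vertex has only trivial eigenvalues in the strip $-5/4\le\Re\lambda\le 1/4$, and that the number $1/4$ cannot be increased. Thus weak solutions in convex polyhedra belong to $W^{7/4,2}\cap W^{1,4}$, both exponents are optimal, and $W^{2,2}$ regularity fails for systems even in a cube. We also show that the stresses in a cubic crystal can be unbounded at a convex vertex with free faces.
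\end{abstract}

\section{Introduction}

This paper is concerned with the system
\begin{equation}\label{sys}
-\nabla\cdot\sigma=f
\end{equation}
in a convex polyhedron $\G\subset\R^3$. The matrix $\sigma$ is related to the unknown vector function $u$ in one of the following ways:
\begin{itemize}
\item[(I)] $\sigma=\A\nabla u$, where $\A$ is a constant Hermitian positive definite operator on $\C^{N\times3}$,
\item[(II)] $\sigma=\A\,\varepsilon(u)$, where $\A$ is such an operator on symmetric $3\times3$ matrices (elasticity),
\item[(III)] $\sigma=2\varepsilon(u)-pI$, \ $\nabla\cdot u=0$ (the Stokes system).
\end{itemize}
Here $\varepsilon(u)$ is the symmetric part of $\nabla u$. On the whole boundary we prescribe either the Dirichlet condition $u=0$ or the Neumann condition $\sigma\nu=0$, where $\nu$ is the outward normal.

Maz'ya and Rossmann \cite{mr02,mr05,mr10} estimated Green's matrices of these problems and derived regularity theorems from the estimates. Their results are expressed in terms of the eigenvalues of an operator pencil ${\mathfrak A}(\lambda)$ attached to each vertex, that is, the degrees of the homogeneous solutions in the tangent cone. To apply them, one has to know a strip free of eigenvalues. Kozlov and Maz'ya \cite{km88} (see also \cite{kmr}) proved that, for cones bounded by a Lipschitz graph, the strip $-1\le\Re\lambda\le0$ contains only trivial eigenvalues. This corresponds to the inclusion $u\in W^{3/2,2}\cap W^{1,3}$.

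It is natural to ask what is gained if the domain is convex. For the Laplace equation, $f\in L_2$ implies $u\in W^{2,2}$ by a theorem going back to Kadlec (see \cite[Ch.3]{gr}). The same holds for the Dirichlet problem for the isotropic Lam\'e and Stokes systems in convex polyhedra, where there are no eigenvalues with $0\le\Re\lambda<1$ (Maz'ya and Plamenevski\u{\i} \cite{mp83}, Dauge \cite{da}, and \cite{kmr}). Tolksdorf \cite{to}, Geng and Shen \cite{gs}, and Miao and Peng \cite{mipe} obtained second order estimates for the Stokes system in convex domains under Neumann type conditions different from the physical condition $\sigma\nu=0$. The lack of gradient bounds for the Lam\'e and Stokes systems in convex domains, under conditions other than Dirichlet's, is pointed out in \cite[Sec.2.3]{ms}. For general systems, and for the condition $\sigma\nu=0$ in cases (II), (III), we know of no earlier result for all convex cones that improves the strip of Kozlov and Maz'ya.

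We determine the exact gain for the class (I)--(III). The main results are the following.
\begin{itemize}
\item For every convex polyhedral cone, the strip $-5/4\le\Re\lambda\le1/4$ contains no eigenvalues, except $0$ and $-1$ in the case of the Neumann problem (Theorem \ref{tstrip}). Consequently, if $f\in L_2(\G)$, then (Theorem \ref{treg})
\[
u\in W^{2,12/7}(\G)\subset W^{7/4,2}(\G)\cap W^{1,4}(\G)\cap C^{1/4}(\bar\G).
\]
\item For each of the two boundary conditions, there are real systems of type (I) in the octant having eigenvalues with real part arbitrarily close to $1/4$ (Theorem \ref{tsharp}). Hence, for every $q>4$, there are such a system in a cube and a smooth $f$ for which $u\notin W^{1,q}$ (Theorem \ref{tsing}). Taking $q\le6$, we see that the $W^{2,2}$ theorem does not extend to systems.
\item For a cubic crystal with a large anisotropy ratio, the stresses can be unbounded at a vertex of a tetrahedron with free faces (Theorems \ref{tcub} and \ref{tsing}).
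\end{itemize}
The number of equations in the second result is not controlled. We do not decide whether $W^{2,2}$ regularity holds for the Neumann problem for the isotropic Lam\'e and Stokes systems.

Section 2 contains known facts about the pencils. The strip is obtained in Section 3. Kozlov and Maz'ya test the equation with a first derivative of the solution. We test it with $\varphi(\partial)^{-2s/3}u$, where $s=\Re\lambda+1/2$ and $\varphi$ is the Laplace transform of the indicator function of the cone. The concavity of the chord length of a convex polygon restricts the argument of $\varphi$, and this restriction produces the number $1/4$. Section 4 contains the examples. They are systems close to degenerate ones which admit only finitely many families of plane waves, so that the pencil reduces to a matrix. In Section 5 we pass to bounded polyhedra.

\section{Operator pencils}

\subsection{Homogeneous solutions}

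We treat vertices ($d=3$) and edges ($d=2$) together. Let
\[
\K=\{(x',x_d)\in\R^d:\ x_d>0,\ x'/x_d\in Y\},
\]
where $Y$ is a bounded open convex polygon if $d=3$ and a bounded interval if $d=2$. Let $y_1,\dots,y_n$ be the vertices of $Y$, numbered cyclically, and put $e_j=(y_j,1)$. If $d=2$, functions on $\K$ are regarded as functions on the dihedron $\K\times\R$ independent of the last coordinate. The unit sphere of $\R^d$ is denoted by $\Sp$, and $\Omega=\K\cap\Sp$. We write $\D u=\nabla u$ in case (I) and $\D u=\varepsilon(u)$ otherwise. We put $\A=2$ in case (III) and $p=0$ in cases (I), (II).

By a {\em solution in} $\K$ we mean $(u,p)$ such that $u$, $\nabla u$, $p$ are square summable on compact subsets of $\bar\K\setminus\{0\}$ and $\int_\K\sigma:\nabla\bar v\,dx=0$ for all $v\in W^{1,2}(\K)$ with compact support in $\bar\K\setminus\{0\}$. For the Dirichlet problem, $u$ and $v$ must vanish on the boundary. In case (III) we also require $\nabla\cdot u=0$.

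A number $\lambda$ is an {\em eigenvalue} if there is a nonzero solution in $\K$ with $u$ and $p$ positively homogeneous of degrees $\lambda$ and $\lambda-1$. For $d=3$, these are the eigenvalues of the pencil ${\mathfrak A}(\lambda)$ generated by the form
\begin{equation}\label{form}
\int_\Omega\A\D u:\overline{\D v}\,d\omega,\qquad u=|x|^\lambda U(\omega),\quad v=|x|^{-1-\bar\lambda}V(\omega),
\end{equation}
with the usual pressure terms added in case (III). This pencil is Fredholm of index zero. Its spectrum is discrete and invariant under $\lambda\to-1-\bar\lambda$ (see \cite{kmr,mr02,mr05}).

If $h$ is positively homogeneous of degree $-d$, then $\int_\Sp h\,d\omega$ is the flux of the solenoidal field $xh(x)$. It may therefore be computed on any other surface meeting the relevant rays once, and it is invariant under linear substitutions with determinant 1. We use this without further comment.

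\subsection{Estimates near an edge}

The following lemma is contained in \cite[Le.2.9]{mr02} for (I), (II) and in \cite[Le.3.3]{mr05} for (III).

\begin{Le}\label{ledge}
Let $d=3$ and $0<\mu<1$. Suppose that the plane problem corresponding to the edge $\R_+e_j$ has no eigenvalues with $0<\Re\lambda\le\mu$. Then, near every point of this edge, a solution in $\K$ satisfies
\begin{equation}\label{edge}
\big|\partial_x^\alpha\,(e_j\cdot\nabla)^k(\nabla u,p)\big|\le c_{\alpha,k}\,r_j^{\mu-1-|\alpha|}
\end{equation}
for all $\alpha$ and $k$, where $r_j$ is the distance to the edge.
\end{Le}

Away from the edges, solutions are smooth up to the boundary.

\section{Eigenvalue-free strips}

\subsection{The characteristic function of the cone}

For $\zeta\in\C^d$ we put $\zeta_{(j)}=e_j\cdot\zeta$. Let
\[
\K^*=\{\eta\in\R^d:\ \eta_{(j)}>0\mbox{ for all }j\},\qquad \T=\K^*+i\R^d,
\]
and let $S$ be the set of all $\xi\in\Sp$ for which the numbers $\xi_{(j)}$ take both signs. Up to a null set, $\Sp$ is the union of $S$, $\Sp\cap\K^*$ and $-\Sp\cap(-\K^*)$. We consider the Koszul--Vinberg characteristic function \cite{vi}
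\[
\varphi(\zeta)=\int_\K e^{-x\cdot\zeta}\,dx,\qquad\zeta\in\T.
\]
If $n=d$, then $\varphi=c/\prod\zeta_{(j)}$ with $c>0$. In general, a triangulation of $Y$ gives
\[
\varphi(\zeta)=\frac{P(\zeta)}{\zeta_{(1)}\cdots\zeta_{(n)}},
\]
where $P$ is a real homogeneous polynomial of degree $n-d$. It is known as the adjoint polynomial; its real zeros are studied in \cite{ko}. We prove the properties we need.

\begin{Le}\label{lphi}
{\em 1)} The function $\varphi$ has no zeros in $\T$. The branch of its argument which vanishes on $\K^*$ satisfies $|\arg\varphi|<d\pi/2$.

{\em 2)} For almost all $\xi\in S$, we have $\arg\varphi(i\xi)=0$ if $d=2$ and $\arg\varphi(i\xi)=\pm\pi/2$ if $d=3$.

{\em 3)} Let $d=3$. If $\xi$ is real, $P(\xi)=0$ and all $\xi_{(j)}\ne0$, then $\partial_{\xi_3}P(\xi)\ne0$. On the plane $\xi_{(j)}=0$, the polynomial $P$ is a positive multiple of the product of the $\xi_{(k)}$ with $k\ne j-1,j,j+1$.
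\end{Le}

\pf The case $d=2$ is obvious. Let $d=3$, $\eta\in\K^*$, $\xi\in\R^3$. Put $t_j=\xi_{(j)}/\eta_{(j)}$, $a=\min t_j$, $b=\max t_j$. We claim that
\begin{equation}\label{herg}
\varphi(z\eta+i\xi)=\frac1{z+ia}\cdot\frac1{z+ib}\cdot\sum_{j=1}^n\frac{c_j}{z+it_j}\qquad\mbox{for }\Re z>0,
\end{equation}
where the $c_j$ are nonnegative and not all zero. For $a=b$ this follows by homogeneity. For $a<b$, integration along rays gives
\[
\varphi(z\eta+i\xi)=c\int_a^b\frac{L(t)}{(z+it)^3}\,dt,\qquad c>0,
\]
where $L(t)$ is the length of the segment $\{x\in\K:\ x\cdot\eta=1,\ x\cdot\xi=t\}$. Since $\K$ is convex, $L$ is concave. It is also piecewise linear with breaks among the $t_j$. Hence $L$ is a nonnegative combination of the functions whose graphs form triangles with base $[a,b]$ and apex over $t_j$. For such a function, the integral equals the area of the triangle divided by $(z+ia)(z+ib)(z+it_j)$. This proves (\ref{herg}).

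Each of the three factors in (\ref{herg}) has positive real part, and its argument tends to zero as $z\to+\infty$. This implies 1). For $\xi\in S$ we have $a<0<b$. As $z\to0$, the arguments of the first two factors then cancel, and the third factor has a purely imaginary limit, which is finite and nonzero for almost all $\xi$. This implies 2).

The derivative of the third factor at $z=0$ is $\sum c_jt_j^{-2}>0$. Taking $\eta=(0,0,1)$, we obtain the first assertion in 3). For the second one, use a triangulation in which $y_j$ belongs only to the triangle $y_{j-1}y_jy_{j+1}$. \epf

\subsection{The Laplace transform of a homogeneous solution}

In this and the next subsection, $(u,p)$ is a solution in $\K$ such that $\nabla u$ and $p$ are positively homogeneous of degree $\lambda-1$. We put
\[
\kappa=\lambda+d-1,\qquad s=\Re\kappa-d/2
\]
and assume that one of the following conditions holds:
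\begin{itemize}
\item[(a)] $d=2$ and $0<s<1$,
\item[(b)] $d=3$, $0<s\le3/4$, and (\ref{edge}) is valid at all edges with $\mu=\frac14+\frac s2$.
\end{itemize}
Let $\gamma=s$ in case (a) and $\gamma=\frac12+\frac s4$ in case (b). In both cases
\begin{equation}\label{gam}
2\gamma-2s/d<1.
\end{equation}
We extend $\nabla u$, $\sigma$ and $g=\A^{1/2}\D u$ by zero outside $\K$. They belong to $L_{2,loc}(\R^d)$ since $s>0$. The function
\[
F(\zeta)=\int_\K g(x)\,e^{-x\cdot\zeta}\,dx
\]
is holomorphic in $\T$ and homogeneous of degree $-\kappa$. Finally, let $\Delta_\pm$ be the product of the $n$ difference operators $h\to h-h(\cdot\pm e_j)$.

\begin{Le}\label{lF}
{\em 1)} The function $F$ extends continuously to the points of $\bar\T$ where all $\zeta_{(j)}\ne0$, and
\begin{equation}\label{Fest}
|F(\zeta)|\le c\sum_j|\zeta_{(j)}\zeta_{(j+1)}|^{-\gamma}\qquad\mbox{for }\zeta\in\bar\T,\ |\zeta|=1.
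\end{equation}

{\em 2)} The functions $\Delta_\pm\nabla u$ and $\Delta_\pm\sigma$ belong to $L_2(\R^d)$.
\end{Le}

\pf 1) Let $d=3$. Near the edge $\R_+e_j$ we use the coordinates $x=t_0e_j+t_1e_{j-1}+t_2e_{j+1}$, in which the dihedron at this edge is $t_1,t_2>0$. Choose a smooth partition of unity $\psi_0,\dots,\psi_n$ on $\bar\K\setminus\{0\}$, homogeneous of degree zero, as follows. The function $\psi_0$ vanishes near the boundary. For $j\ge1$, the support of $\psi_j$ lies in $\{t_0>0\}$ and meets no closed face which does not contain $e_j$.

Let $\chi\in C_0^\infty(0,\infty)$ satisfy $\sum_k\chi(2^{-k}r)=1$, and let $H_j$ be the Laplace transform of $h_j=\chi(|x|)\psi_jg$. Then $F=\sum F_j$, where
\begin{equation}\label{series}
F_j(\zeta)=\sum_{k=-\infty}^\infty2^{k\kappa}H_j(2^k\zeta).
\end{equation}
The sum over $k\le0$ is bounded. So is $F_0$ for $|\zeta|=1$, since $H_0$ decreases rapidly in $\bar\T$.

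Let $j\ge1$, and let $\gamma_1,\gamma_2\in(0,1)$ satisfy $\gamma_1+\gamma_2=1+\mu$. By (\ref{edge}),
\[
|\partial_{t_0}^k\partial_{t_1}^{\alpha_1}\partial_{t_2}^{\alpha_2}h_j|\le c\,(t_1+t_2)^{\mu-1-\alpha_1-\alpha_2}\le c\,t_1^{\gamma_1-1-\alpha_1}\,t_2^{\gamma_2-1-\alpha_2}.
\]
If a function $h(t)$ with bounded support satisfies $|h|+t|h'|\le t^{\beta-1}$, $0<\beta<1$, then $|\int_0^\infty he^{-tz}dt|\le c|z|^{-\beta}$ for $\Re z\ge0$. To see this, split the integral at $t=1/|z|$ and integrate the second part by parts. Applying this in $t_1$ and $t_2$ and integrating by parts in $t_0$, we get
\[
|H_j(\zeta)|\le c\,(1+|\zeta_{(j)}|)^{-3}\min\big(1,\ |\zeta_{(j-1)}|^{-\gamma_1}|\zeta_{(j+1)}|^{-\gamma_2}\big).
\]
For $|\zeta|=1$, one of the numbers $|\zeta_{(j-1)}|,|\zeta_{(j)}|,|\zeta_{(j+1)}|$ exceeds a fixed positive constant. If it is $|\zeta_{(j)}|$, then $F_j$ is bounded, because $\Re\kappa<3$. If it is $|\zeta_{(j-1)}|$, we take $\gamma_2=\gamma$, which is admissible since $\mu<\gamma<1$. As $\Re\kappa-1-\mu=\mu$, we obtain
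\[
|F_j(\zeta)|\le c\,|\zeta_{(j)}|^{-\mu}|\zeta_{(j+1)}|^{-\gamma}.
\]
The third case is symmetric. This proves (\ref{Fest}). The continuity follows from the locally uniform convergence of (\ref{series}).

For $d=2$, the functions $h_j$ are smooth up to the side $\R_+e_j$. Hence $|H_1(\zeta)|\le c(1+|\zeta_{(1)}|)^{-3}(1+|\zeta_{(2)}|)^{-1}$, and (\ref{series}) gives $|F_1|\le c|\zeta_{(1)}|^{-s}$ for $|\zeta|=1$. The same applies to $F_2$.

2) Let $h$ be $\nabla u$ or $\sigma$. The distributional derivative $(e_j\cdot\nabla)(\psi_jh)$ is square summable on $\{1<|x|<2\}$, since $e_j$ is tangent to the faces met by the support of $\psi_j$. By homogeneity and $s<1$, it is square summable on $\{|x|>1\}$. Therefore the difference of $\psi_jh$ with step $\pm e_j$ belongs to $L_2(\R^d)$. For $j=0$ any of the steps can be used. The remaining differences are bounded operators in $L_2$. \epf

\subsection{An identity and an inequality}

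Using the branch from Lemma \ref{lphi}, we define
\[
T(\zeta)=\varphi(\zeta)^{-2s/d},\qquad w(\xi)=|F(i\xi)|^2\,|T(i\xi)|.
\]
These functions are homogeneous of degrees $2s$ and $-d$, respectively.

\begin{Le}\label{lid}
The function $w$ is summable on $\Sp$, and
\begin{equation}\label{ident}
\int_\Sp|F(i\omega)|^2\,T(i\omega)\,d\omega=0.
\end{equation}
\end{Le}

\pf By (\ref{Fest}),
\[
w(\xi)\le c\sum_j|\xi_{(j)}\xi_{(j+1)}|^{2s/d-2\gamma}\,|P(\xi)|^{-2s/d}\quad\mbox{on }\Sp.
\]
For $d=2$, $P$ is constant. For $d=3$, any three of the vectors $e_j$ are linearly independent. By Lemma \ref{lphi}, at each point of $\Sp$ at most two of the functions $\xi_{(j)}$, $\xi_{(j+1)}$, $P$ vanish, and those which vanish have independent differentials. The summability now follows from (\ref{gam}).

Let $\Psi(\zeta)=\prod_j(1-e^{-\zeta_{(j)}})$, and let $H$ be bounded and holomorphic in $\T$. We show that
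\begin{equation}\label{orth}
\int_{\R^d}|F(i\xi)|^2\,\Psi(i\xi)^2\,H(i\xi)\,d\xi=0.
\end{equation}
Let $H(\partial)$ be the Fourier multiplier with symbol $H(i\xi)$. By the Paley--Wiener theorem \cite[Ch.III]{sw}, it preserves the space of $L_2$ functions supported in $\bar\K$. Note also that $\K+e_j\subset\K$.

For the Neumann problem, $\nabla\cdot\sigma=0$ in $\R^d\setminus\{0\}$. The same holds in $\R^d$, since $\sigma\in L_{2,loc}$ and a point has zero capacity. Thus $H(\partial)\Delta_-\sigma$ is a solenoidal $L_2$ field supported in $\bar\K$. On $\K$, the field $\Delta_+\nabla u$ is the gradient of $\Delta_+u$, and this function has an extension to $\R^d$ with gradient in $L_2$ (reflect in the Lipschitz graph $\partial\K$). Consequently,
\[
\int_{\R^d}H(\partial)\Delta_-\sigma:\overline{\Delta_+\nabla u}\,dx=0.
\]
For the Dirichlet problem, the extended $\nabla u$ is curl-free in $\R^d$. Hence $H(\partial)\Delta_-\nabla u$ is the gradient of a function vanishing outside $\K$. It is therefore an $L_2$ limit of gradients of functions from $C_0^\infty(\K)$. Since $\Delta_+\sigma$ is solenoidal in $\K$, the last equality holds with $\sigma$ and $\nabla u$ interchanged.

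The algebraic relations in (I)--(III), including $\operatorname{tr}\nabla u=0$ in case (III), are preserved by scalar multipliers. So in both cases the integrand equals $H(\partial)\Delta_-g:\overline{\Delta_+g}$. The Fourier transforms of $\Delta_-g$ and $\Delta_+g$ are $\Psi(i\xi)F(i\xi)$ and $\overline{\Psi(i\xi)}F(i\xi)$ almost everywhere. Parseval's equality gives (\ref{orth}).

For $\epsilon>0$ let
\[
T_\epsilon=\big(\varphi^{1/(2d)}+\epsilon\,\zeta_{(1)}^{-1/2}\big)^{-4s}.
\]
Both terms in the brackets lie in the sector $|\arg z|\le\pi/4$. Hence $|T_\epsilon|\le|T|$ and $|T_\epsilon|\le\epsilon^{-4s}|\zeta_{(1)}|^{2s}$. We may thus take $H=T_\epsilon\prod_j(1+\zeta_{(j)}/R)^{-2}$, $R>2$, in (\ref{orth}). In polar coordinates this gives
\[
\int_\Sp|F(i\omega)|^2\,T_\epsilon(i\omega)\,k_R(\omega)\,d\omega=0,\qquad
k_R(\omega)=\int_0^\infty\Psi(ir\omega)^2\prod_j\Big(1+\frac{ir\omega_{(j)}}R\Big)^{-2}\frac{dr}r.
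\]
The integral of the modulus of the last integrand is at most $c\log R$. Moreover, $\Psi(ir\omega)^2-1$ is a finite sum of terms $c_he^{-irh\cdot\omega}$ with $h\ne0$, so that $k_R(\omega)/\log R\to1$ for almost all $\omega$. We divide by $\log R$ and let first $R\to\infty$ and then $\epsilon\to0$. Dominated convergence yields (\ref{ident}). \epf

For $\eta\in\K^*$ put $w_0(\eta)=|F(\eta)|^2T(\eta)\ge0$. By homogeneity and analytic continuation,
\begin{equation}\label{rot}
F(\pm i\eta)=e^{\mp i\pi\kappa/2}F(\eta),\qquad T(\pm i\eta)=e^{\pm i\pi s}T(\eta).
\end{equation}
Let $A$ be the integral of $w_0$ over $\Sp\cap\K^*$, and let $A_\pm$ be the integrals of $w$ over $\Sp\cap(\pm\K^*)$. Then $A_\pm=e^{\pm\pi\Im\lambda}A$, and so $A_+A_-=A^2$. If $g\ne0$, then $A>0$.

\begin{Le}\label{lineq}
We have
\[
\int_S\sqrt{w(\omega)\,w(-\omega)}\,d\omega\ge2A.
\]
The inequality is strict if $d=3$ and $g\ne0$.
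\end{Le}

\pf The function $Q(\zeta)=F(\zeta):\overline{F(\bar\zeta)}\ T(\zeta)$ is holomorphic in $\T$ and homogeneous of degree $-d$. It satisfies
\[
|Q(i\xi)|\le\sqrt{w(\xi)w(-\xi)},\qquad Q(\pm i\eta)=(\pm i)^{-d}w_0(\eta)\ \mbox{ for }\eta\in\K^*.
\]
Let $\theta\in\R^{d-1}$ be a unit vector for which the numbers $y_j\cdot\theta$ are distinct. Denote the smallest and largest of them by $a$ and $b$, and put $\xi(z)=(\theta,-z)$. Then $i\xi(z)\in\T$ for $\Im z>0$. Furthermore, $\xi(t)\in\K^*$ for $t<a$, $\xi(t)\in-\K^*$ for $t>b$, and $\xi(t)/|\xi(t)|\in S$ for $a<t<b$.

The function $q(z)=Q(i\xi(z))$ is holomorphic in the upper half-plane and is $O(|z|^{-d})$ at infinity. It is continuous up to the real axis except at finitely many points. By Lemma \ref{lphi}, (\ref{Fest}) and (\ref{gam}), its singularities there are of order less than 1.

For $d=2$ put $J=1$. For $d=3$ put
\[
J(z)=Z+\sqrt{Z^2-1},\qquad Z=\frac{2z-a-b}{b-a},
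\]
with the branch for which $J\sim2Z$ at infinity. In this case $|J|=1$ on $[a,b]$, $J>1$ on $(b,\infty)$ and $J<-1$ on $(-\infty,a)$. In both cases $qJ=O(|z|^{-2})$, so $\int_\R qJ\,dt=0$ by Cauchy's theorem. Moreover, $qJ$ has one and the same constant argument on the two half-lines $t<a$ and $t>b$. Therefore,
\[
\int_{-\infty}^aw_0(\xi(t))\,|J|\,dt+\int_b^\infty w_0(-\xi(t))\,|J|\,dt\le\int_a^b\sqrt{w(\xi(t))\,w(-\xi(t))}\,dt.
\]
It remains to integrate over $\theta$ (to sum over $\theta=\pm1$ if $d=2$). \epf

\subsection{The strips for edges and vertices}

The first theorem is known in many cases, in particular for the Dirichlet problem and for the Stokes system (see \cite{kmr}). We include it in the generality needed here.

\begin{Th}\label{t2d}
Let $d=2$. Then there are no eigenvalues with $0<\Re\lambda<1$.
\end{Th}

\pf Condition (a) holds. Suppose that $g\ne0$. By Lemma \ref{lphi} and (\ref{rot}), identity (\ref{ident}) reads
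\[
e^{i\pi s}A_++e^{-i\pi s}A_-+\int_Sw\,d\omega=0.
\]
The imaginary part gives $A_+=A_-=A$. The real part then gives $\int_Sw\,d\omega<2A$, which contradicts Lemma \ref{lineq}. Hence $\D u=0$ and $\nabla p=0$. Since $\lambda\ne0,1$, the solution is zero. \epf

\begin{Th}\label{tstrip}
Let $\K$ be a convex polyhedral cone in $\R^3$, and consider any of the systems {\em (I)--(III)}. The strip
\[
-5/4\le\Re\lambda\le1/4
\]
contains no eigenvalues of the Dirichlet problem. For the Neumann problem it contains only the eigenvalues $0$ and $-1$. The eigenvectors for $\lambda=0$ are the constant vectors $u$, with $p=0$, and they have no generalized eigenvectors.
\end{Th}

\pf Let $(u,p)$ be a solution in $\K$ such that $\nabla u$ and $p$ are homogeneous of degree $\lambda-1$, where $-1/2<\Re\lambda\le1/4$. By Theorem \ref{t2d} and Lemma \ref{ledge}, condition (b) holds with $s=\Re\lambda+1/2$. Suppose that $g\ne0$.

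By Lemma \ref{lphi}, the set $S$ splits, up to a null set, into two parts $S_\pm$ on which $\arg T(i\xi)=\pm\pi s/3$. Since $T(-i\xi)=\overline{T(i\xi)}$, we have $S_-=-S_+$. Let $B_\pm$ be the integrals of $w$ over $S_\pm$. Lemma \ref{lineq} and the Cauchy--Schwarz inequality give
\begin{equation}\label{BA}
B_+B_->A_+A_-.
\end{equation}
The real and imaginary parts of (\ref{ident}) are
\begin{eqnarray*}
(B_++B_-)\cos\frac{\pi s}3&=&-(A_++A_-)\cos\pi s,\\
(B_+-B_-)\sin\frac{\pi s}3&=&-(A_+-A_-)\sin\pi s.
\end{eqnarray*}
The condition $s\le3/4$ means that $\pi s\le\pi-\pi s/3$. Hence $-\cos\pi s\le\cos(\pi s/3)$ and $\sin\pi s\ge\sin(\pi s/3)$. It follows that
\[
B_++B_-\le A_++A_-,\qquad|B_+-B_-|\ge|A_+-A_-|.
\]
Squaring and subtracting, we get $B_+B_-\le A_+A_-$, contrary to (\ref{BA}).

Thus $\D u=0$. Then $\nabla u$ and $p$ are constant, and they vanish because $\lambda\ne1$. So $u$ is constant, and it can be nonzero only for the Neumann problem. A generalized eigenvector for $\lambda=0$ would give a solution $u=c\log|x|+U(\omega)$, $c\ne0$, with $\nabla u$ and $p$ homogeneous of degree $-1$. This has just been excluded.

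If $\Re\lambda=-1/2$, we obtain $\D u=0$ by taking $v=u$ in (\ref{form}). The other half of the strip follows from the symmetry of the spectrum. \epf

\section{Singular solutions in trihedral cones}

From now on $d=3$.

\subsection{A perturbation lemma}

\begin{Le}\label{lpert}
Let $a_0(\cdot,\cdot;\lambda)$, $a_1(\cdot,\cdot;\lambda)$ be bounded sesquilinear forms on a Hilbert space, holomorphic in a domain $O\subset\C$, and let $a_0$ generate Fredholm operators of index zero. Suppose that, for every $\lambda\in O$, there are linearly independent vectors $u_1,\dots,u_N$ and linearly independent vectors $v_1,\dots,v_N$, respectively holomorphic and antiholomorphic in $\lambda$, such that $a_0(u_j,\cdot\,;\lambda)=0$ and $a_0(\cdot,v_k;\lambda)=0$. Suppose also that the kernel of $a_0$ has dimension $N$ for at least one $\lambda$.

If $\lambda_0$ is an isolated zero of $\det\big(a_1(u_j,v_k;\lambda)\big)$, then for small $\delta>0$ the pencil $a_0+\delta a_1$ has an eigenvalue which tends to $\lambda_0$ as $\delta\to0$.
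\end{Le}

\pf By analytic Fredholm theory, the kernel of $a_0$ has dimension $N$ outside a discrete set. For $\lambda$ near $\lambda_0$, choose fixed closed complements to the span of the $u_j$ and to the span of the $v_k$. Decompose the unknown and the test vector accordingly, and divide the equations corresponding to $v_1,\dots,v_N$ by $\delta$. The pencil takes the form
\[
\begin{pmatrix}M(\lambda)&M_1(\lambda)\\0&M_0(\lambda)\end{pmatrix}+O(\delta),
\]
where $M_{kj}=a_1(u_j,v_k;\lambda)$ and $M_0$ is generated by the restriction of $a_0$ to the complements. The operators $M$ and $M_0$ are invertible in a punctured neighborhood of $\lambda_0$, and $M(\lambda_0)$ is singular. So $\lambda_0$ is an isolated eigenvalue of the triangular Fredholm pencil. It persists under small perturbations by the operator Rouch\'e theorem \cite{gosi}. \epf

In our examples, $M$ will be built from the integrals
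\[
I_\lambda(\ell,\ell')=\int_\Omega\ell^{\,\lambda-1}\,(\ell')^{-\lambda-2}\,d\omega,
\]
where $\ell,\ell'$ are linear functions positive on $\bar\K\setminus\{0\}$. Let $\K$ be trihedral and spanned by $e_1,e_2,e_3$. Computing the integral on the plane $\ell'=1$, we find
\begin{equation}\label{Iform}
I_\lambda(\ell,\ell')=c(\ell')\int_\triangle\Big(\sum_{i=1}^3\frac{\ell(e_i)}{\ell'(e_i)}\,x_i\Big)^{\lambda-1}dx,\qquad c(\ell')>0.
\end{equation}
Here $dx$ is the area measure on the triangle $\triangle=\{x_i>0,\ \sum x_i=1\}$, normalized to have total mass 1.

\subsection{A singular matrix}

Let $\K$ be the octant, $\Pi=\{y\in\R^3:\ y_1+y_2+y_3=0\}$, and $\ell_y(x)=\sum e^{y_i}x_i$ for $y\in\Pi$. By (\ref{Iform}),
\[
I_\lambda(\ell_y,\ell_{y'})=c(\ell_{y'})\,m_\lambda(y-y'),\qquad m_\lambda(y)=\int_\triangle\ell_y(x)^{\lambda-1}\,dx.
\]
If $0<\Re\lambda<1$, then $|m_\lambda(y)|\le c\,e^{(\Re\lambda-1)\max y_i}$, so $m_\lambda$ decays exponentially on $\Pi$.

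Let $a_1+a_2+a_3=1-\lambda$ and $\Re a_i>0$. Dirichlet's integral formula gives
\[
\int_\Pi\ell_y(x)^{\lambda-1}e^{a\cdot y}\,dy=c\,\frac{\prod\Gamma(a_i)\,x_i^{-a_i}}{\Gamma(1-\lambda)},\qquad
\int_\triangle\prod x_i^{-a_i}\,dx=\frac{2\prod\Gamma(1-a_i)}{\Gamma(2+\lambda)}.
\]
Consequently,
\begin{equation}\label{sines}
\int_\Pi m_\lambda(y)\,e^{a\cdot y}\,dy=\frac{c(\lambda)}{\sin\pi a_1\,\sin\pi a_2\,\sin\pi a_3},\qquad c(\lambda)\ne0.
\end{equation}

The next proof combines (\ref{sines}) with two familiar devices: the separation argument used for diagonal solutions of Lyapunov inequalities \cite{bbp}, and the construction of an eigenvector in a cone by a fixed point theorem.

\begin{Le}\label{lmat}
Let $1/4<\rho<1/2$. There exist $\lambda$ with $\Re\lambda=\rho$, distinct points $y^1,\dots,y^N\in\Pi$, and a nonzero Hermitian matrix $X\ge0$ such that
\begin{equation}\label{X}
\sum_{j=1}^NX_{kj}\,m_\lambda(y^j-y^k)=0\qquad\mbox{for }k=1,\dots,N.
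\end{equation}
\end{Le}

\pf Suppose the contrary. In steps 1)--3) we fix $\lambda$ with $\Re\lambda=\rho$ and write $m=m_\lambda$.

1) For a finite set $E\subset\Pi$, the left-hand sides of (\ref{X}) with $X\ge0$, $\operatorname{tr}X=1$ form a compact convex subset of $\C^E$ not containing zero. Hence there is a function $D:E\to\C$ such that
\[
q_h(D)=\Re\sum_{y,y'}D(y')\,m(y-y')\,h(y)\,\overline{h(y')}>0
\]
for all nonzero $h:E\to\C$. Choose $r_0$ such that $|m(y)-1|\le1/2$ for $|y|\le r_0$. The nonnegativity of $q_h(D)$ for $h$ supported at two points gives
\[
\big|D(y')m(y-y')+\overline{D(y)m(y'-y)}\big|\le2\,|D(y)D(y')|^{1/2}.
\]
Therefore,
\begin{equation}\label{harn}
|D(y')|\le25\,|D(y)|\qquad\mbox{if }|y-y'|\le r_0.
\end{equation}
Let $L_\epsilon$ be the lattice generated by $g_1=\epsilon(1,-1,0)$ and $g_2=\epsilon(0,1,-1)$, where $0<\epsilon<r_0/2$. Let $\cal C$ be the convex cone of all $D:L_\epsilon\to\C$ such that $q_h(D)\ge0$ for every finitely supported $h$. It is invariant under lattice translations, and we give it the topology of pointwise convergence. By (\ref{harn}), a nonzero element of $\cal C$ vanishes nowhere, and ${\cal C}_1=\{D\in{\cal C}:|D(0)|=1\}$ is compact. Exhausting $L_\epsilon$ by parallelograms $E$ and using (\ref{harn}) again, we see that ${\cal C}_1$ is not empty.

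2) We show that $\cal C$ contains a function
\begin{equation}\label{char}
D(y)=e^{i\vartheta-2b\cdot y},\qquad\vartheta\in\R,\ b\in\Pi.
\end{equation}
Suppose first that $q_h(D)=0$ for some $D\in{\cal C}_1$ and all $h$. Then $D$ is purely imaginary, and $D(y+g_i)/D(y)=m(g_i)/\overline{m(-g_i)}$. This quotient is real and has argument at most $\pi/3$ in modulus. So it is positive, and $D$ has the form (\ref{char}).

Otherwise, by compactness, some finite sum $q$ of functionals $q_h$ is positive on ${\cal C}_1$. The set $\{D\in{\cal C}:q(D)=1\}$ is then compact and convex. By the Schauder--Tychonoff theorem, the map
\[
D\to D(\cdot+g_1)\big/q\big(D(\cdot+g_1)\big)
\]
has a fixed point in this set. It satisfies $D(\cdot+g_1)=\chi_1D$ with $\chi_1>0$. The elements of the set satisfying this equation form a compact convex subset, which is invariant under the analogous map for $g_2$. A fixed point of the latter map is a positive multiple of a function (\ref{char}).

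3) By (\ref{harn}), the vectors $b$ are bounded uniformly in $\epsilon$. Let $\epsilon\to0$ along a sequence for which $b$ and $e^{i\vartheta}$ converge, and put
\[
k(y)=e^{i\vartheta+b\cdot y}\,m(y)
\]
with the limiting values. Replacing $h(y)$ by $e^{b\cdot y}h(y)$ and using the continuity of $m$, we find that $k(y)+\overline{k(-y)}$ is a positive definite function on $\Pi$. In particular, it is bounded. Since $|k(y)k(-y)|=|m(y)m(-y)|$ is bounded too, $k$ is bounded.

Thus $e^{tb\cdot y}m(y)$ decays exponentially for $0\le t<1$, and its Fourier transform is bounded locally uniformly in $t\in[0,1)$. The right-hand side of (\ref{sines}) is unbounded near $a_i=0$. Hence none of the numbers $(1-\rho)/3+tb_i$ reaches zero for $t<1$, and
\[
\alpha_i=\frac{1-\rho}3+b_i\ge0,\qquad\alpha_1+\alpha_2+\alpha_3=1-\rho.
\]
Letting $t\to1$, we conclude that the Fourier transform of $e^{b\cdot y}m(y)$ is given by (\ref{sines}) with $\Re a_i=\alpha_i$, wherever the sines do not vanish. By Bochner's theorem, there is a real $\vartheta'$ such that
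\begin{equation}\label{half}
\Re\Big(e^{i\vartheta'}\prod_{j=1}^3\sin\pi(\alpha_j+i\eta_j)\Big)\ge0\qquad\mbox{whenever }\eta_1+\eta_2+\eta_3=-\Im\lambda.
\end{equation}

4) Now let $\Im\lambda\to-\infty$ along a sequence for which $\alpha_j$ and $e^{i\vartheta'}$ converge. Recall that
\[
\sin\pi(\alpha+i\eta)=\cosh\pi\eta\ (\sin\pi\alpha+i\cos\pi\alpha\,\tanh\pi\eta).
\]
Fix two of the $\eta_j$ in (\ref{half}), divide by the hyperbolic cosine corresponding to the third, and pass to the limit. We find that, for the limiting $\alpha_j$ and every pair $j\ne k$, all the numbers
\[
\sin\pi(\alpha_j+i\eta)\,\sin\pi(\alpha_k+i\eta'),\qquad\eta,\eta'\in\R,
\]
lie in a closed half-plane whose boundary passes through the origin.

Let $\alpha_1\le\alpha_2\le\alpha_3$. Then $\alpha_1+\alpha_2\le\frac23(1-\rho)<\frac12$. If $\alpha_1>0$, the arguments of these numbers for the pair $(1,2)$ fill an interval of length $2\pi(1-\alpha_1-\alpha_2)>\pi$, which is impossible. If $\alpha_1=0$, then $\sin\pi(\alpha_1+i\eta)$ takes both values $\pm i$. So for $k=2,3$ the values of $\sin\pi(\alpha_k+i\eta')$ lie on a line through the origin, that is, $\alpha_k\in\{0,\frac12\}$. This contradicts $\frac12<1-\rho<\frac34$. \epf

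\subsection{Sharpness of the strip}

\begin{Th}\label{tsharp}
Let $\K$ be the octant and $\epsilon>0$. For each of the Dirichlet and Neumann problems, there is a system of type {\em (I)} with real coefficients having an eigenvalue with $1/4<\Re\lambda<1/4+\epsilon$.
\end{Th}

\pf We may assume $\epsilon<1/4$. Apply Lemma \ref{lmat} with $\rho=1/4+\epsilon/2$ and discard the indices for which $X_{kk}=0$. Let $\ell_j(x)={\bf n}_j\cdot x$ be the positive multiple of $\ell_{y^j}$ with $|{\bf n}_j|=1$. For a matrix $C$ put
\[
d_C(\lambda)=\det\big(C_{kj}\,I_\lambda(\ell_j,\ell_k)\big).
\]
The entire function $d_X$ has a zero with real part $\rho$. It does not vanish identically. Indeed, $I_{-1/2}(\ell_j,\ell_k)$ is the Gram matrix of the linearly independent functions $\ell_j^{-3/2}$, and its entrywise product with $X$ is positive definite by Schur's theorem. By Hurwitz' theorem, there is a positive definite matrix $C$ close to $X$ such that $d_C$ has an isolated zero $\lambda_0$ with $1/4<\Re\lambda_0<1/4+\epsilon$.

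Let $\partial_j={\bf n}_j\cdot\nabla$, let $\nabla_j=\nabla-{\bf n}_j\partial_j$ be the gradient along the planes $\ell_j=\rm const$, and let $Y_j$ be the triangle $\K\cap\{\ell_j=1\}$.

1) {\em The Neumann problem.} For scalar functions $u_1,\dots,u_N$ and $\delta>0$, define a positive definite $\A$ by
\[
\A\nabla u:\overline{\nabla v}=\sum_j\nabla_ju_j\cdot\overline{\nabla_jv_j}+\delta\sum_{j,k}C_{kj}\,\partial_ju_j\,\overline{\partial_kv_k}.
\]
We parametrize homogeneous functions by their restrictions to the triangles:
\[
u_j=\ell_j^\lambda\,U_j(x/\ell_j),\qquad v_j=\ell_j^{-1-\bar\lambda}\,V_j(x/\ell_j),\qquad U_j,V_j\in W^{1,2}(Y_j).
\]
Then (\ref{form}) equals $a_0+\delta a_1$, where
\[
a_0=\sum_j\int_{Y_j}\nabla U_j\cdot\overline{\nabla V_j}
\]
does not depend on $\lambda$. The kernel and cokernel of $a_0$ consist of the constants. The matrix of $a_1$ on the constants is $-\lambda(\lambda+1)\,C_{kj}I_\lambda(\ell_j,\ell_k)$. By Lemma \ref{lpert}, there is an eigenvalue close to $\lambda_0$ for small $\delta$.

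2) {\em The Dirichlet problem.} Now let $u_j$ be a vector field with two components, orthogonal to ${\bf n}_j$. Define a positive definite $\A$ by
\[
\A\nabla u:\overline{\nabla u}=\sum_j\big(|\nabla_ju_j|^2+\delta|\partial_ju_j|^2\big)+\frac1\delta\sum_{j,k}(C^{-1})_{kj}\,(\nabla\cdot u_j)\,\overline{\nabla\cdot u_k}.
\]
Introduce unknowns $p_j$ by the equations $\nabla\cdot u_k=-\delta\sum_jC_{kj}p_j$. Write $u_j,v_j$ as before, now with $U_j=V_j=0$ on $\partial Y_j$, and put
\[
p_j=\ell_j^{\lambda-1}P_j(x/\ell_j),\qquad q_j=\ell_j^{-2-\bar\lambda}Q_j(x/\ell_j),\qquad P_j,Q_j\in L_2(Y_j).
\]
The eigenvalue problem is equivalent to that for $a_0+\delta a_1$, where
\begin{eqnarray*}
a_0&=&\sum_j\int_{Y_j}\big(\nabla U_j:\overline{\nabla V_j}-P_j\,\overline{\nabla\cdot V_j}-(\nabla\cdot U_j)\,\bar Q_j\big),\\
a_1&=&\int_\Omega\Big(\sum_j\partial_ju_j\cdot\overline{\partial_jv_j}-\sum_{j,k}C_{kj}\,p_j\,\bar q_k\Big)\,d\omega.
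\end{eqnarray*}
The form $a_0$ corresponds to the Dirichlet problems for the plane Stokes system in the triangles $Y_j$. It is Fredholm, and its kernel and cokernel are given by zero velocities and constant pressures. The matrix of $a_1$ on them is $-C_{kj}I_\lambda(\ell_j,\ell_k)$, and Lemma \ref{lpert} applies again.

Finally, separating real and imaginary parts gives a real system of type (I). Over $\C$ it is the direct sum of the original system and its conjugate, so it has the same eigenvalue. \epf

\subsection{A cubic crystal}

Fix $k>0$ and consider the system (II) with
\begin{equation}\label{cubic}
\A\varepsilon:\bar\varepsilon=k\,|\operatorname{tr}\varepsilon|^2+\sum_{i\ne j}|\varepsilon_{ij}|^2+\delta\sum_i|\varepsilon_{ii}|^2.
\end{equation}
This is a cubic crystal with anisotropy ratio $2c_{44}/(c_{11}-c_{12})=1/\delta$. The six plane waves used below are familiar from the theory of cubic-to-tetragonal phase transitions (see \cite{co}).

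\begin{Th}\label{tcub}
There is a convex trihedral cone in which, for all small $\delta>0$, the Neumann problem for {\em (\ref{cubic})} has an eigenvalue with $0<\Re\lambda<1$.
\end{Th}

\pf 1) Let $\ell_1=x_2-x_3$, $\ell_2=x_1-x_2$, $\ell_3=x_2+x_3$. For the six index sets $J=1,2,3,12,23,123$ put $\ell_J=\sum_{i\in J}\ell_i$. The functions $\ell_J$ form three pairs $x_i\pm x_j$, corresponding to $\{1,3\}$, $\{2,123\}$ and $\{12,23\}$. For small $\epsilon>0$, let $\K$ be spanned by the vectors $e_1,e_2,e_3$ defined by $\ell_i(e_i)=1$ and $\ell_j(e_i)=\epsilon$ for $j\ne i$. All $\ell_J$ are positive on $\bar\K\setminus\{0\}$.

Write (\ref{form}) as $a_0+\delta a_1$. Denote by ${\cal P}u$ the collection of $\nabla\cdot u$ and the $\varepsilon_{ij}(u)$ with $i\ne j$. Let ${\bf i}_1,{\bf i}_2,{\bf i}_3$ be the Cartesian basis. If $\ell_J=x_i\pm x_j$, then the field $u_J=({\bf i}_i\mp{\bf i}_j)\,\ell_J^\lambda/\lambda$ has the strain
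\[
\varepsilon(u_J)=\ell_J^{\lambda-1}({\bf i}_i\otimes{\bf i}_i-{\bf i}_j\otimes{\bf i}_j).
\]
Hence ${\cal P}u_J=0$. These six fields are linearly independent for $\lambda\in O=\C\setminus{\mathbb Z}$. We define $v_J$ in the same way, with $-1-\bar\lambda$ in place of $\lambda$.

2) We check the hypotheses of Lemma \ref{lpert} on $a_0$. Suppose that the symbol of $\cal P$ at $\zeta\in\C^3\setminus\{0\}$ annihilates a vector $a\ne0$. The symmetric product of $a$ and $\zeta$ is then diagonal, traceless and singular. It follows that $\zeta$ is a multiple of some $\nabla\ell_J$, and so $x\cdot\zeta\ne0$ on $\bar\K\setminus\{0\}$. Thus the operator $u\to({\cal P}u,\,x\cdot\nabla u)$ has injective symbol for all complex $\zeta\ne0$.

By the Aronszajn--Smith theorem \cite{sm}, a first order operator with this property controls the $W^{1,2}$ norm, up to the $L_2$ norm, on a bounded Lipschitz domain. Applied on $\K\cap\{1<|x|<2\}$, this gives G{\aa}rding's inequality for $a_0$ at $\lambda=-1/2$. A change of $\lambda$ is a compact perturbation, so $a_0$ is Fredholm of index zero.

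For $\lambda=-1/2$, the kernel of $a_0$ consists of homogeneous solutions of ${\cal P}u=0$. For these, $\partial_{x_j}\partial_{x_k}u_i=0$ when $i,j,k$ are distinct. The function $h=\partial_{x_2}u_1=-\partial_{x_1}u_2$ is therefore independent of $x_3$, and $\partial_{x_1}\partial_{x_2}\nabla\cdot u=0$ gives $\partial_{x_1}^2h=\partial_{x_2}^2h$. By homogeneity, $h$ is a combination of $(x_1\pm x_2)^{-3/2}$. The same applies to the other two pairs of indices. If all three such functions vanish, then $u_i$ depends only on $x_i$, and $\nabla\cdot u=0$ forces $u=0$. So the kernel has dimension 6.

3) Up to nonzero factors in rows and columns, the matrix $a_1(u_J,v_K;\lambda)$ is $C_{KJ}I_\lambda(\ell_J,\ell_K)$, where $C_{KJ}=2$ if $J$ and $K$ belong to the same pair and $C_{KJ}=-1$ otherwise.

Put $\lambda=1+\tau/\log(1/\epsilon)$ and $z=e^\tau$. The largest of the ratios $\ell_J(e_i)/\ell_K(e_i)$ is of order 1 if $J\subset K$ and of order $1/\epsilon$ otherwise. Hence, as $\epsilon\to0$, the integral in (\ref{Iform}) tends to 1 in the first case and to $z$ in the second, uniformly for bounded $\tau$. The limit matrix $M(z)$ has the entries $C_{KJ}$ for $J\subset K$ and $zC_{KJ}$ otherwise.

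The matrix $M(0)$ is triangular with respect to inclusion and is nonsingular. With the indices ordered as $1,2,3,12,23,123$, a direct calculation gives
\[
M(z)\,(2,0,2,-1,-1,1)^t=(4+5z)\,(1,0,1,-1,-1,0)^t.
\]
So $\det M(e^\tau)$ has an isolated zero at $\tau=\log\frac45+i\pi$. By Hurwitz' theorem, for small $\epsilon$ the original determinant has an isolated zero with $0<\Re\lambda<1$. We fix such an $\epsilon$ and apply Lemma \ref{lpert}. \epf

\section{The problem in a convex polyhedron}

Let $\G$ be a bounded convex polyhedron. We consider weak solutions $(u,p)\in W^{1,2}(\G)\times L_2(\G)$ of (\ref{sys}) with the homogeneous Dirichlet or Neumann condition.

\subsection{Regularity of weak solutions}

\begin{Th}\label{treg}
For any of the systems {\em (I)--(III)} and $f\in L_2(\G)$, we have $u\in W^{2,12/7}(\G)$ and $p\in W^{1,12/7}(\G)$. In particular, $u\in W^{7/4,2}(\G)\cap W^{1,4}(\G)\cap C^{1/4}(\bar\G)$.
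\end{Th}

\pf By a partition of unity, it suffices to consider a compactly supported weak solution in the tangent cone $\K$ at a vertex. Its right-hand side belongs to $L_2$. Its divergence in case (III) and its Neumann data belong to $W^{1,2}$ and $W^{1/2,2}$, respectively, and vanish near the vertex.

We use \cite[Th.4.3, 4.4]{mr05} for (III) and \cite[Th.4.4, Cor.4.3]{mr02} for (I), (II). For such data they state the following. Let $0\le\beta<1$ and $0<\delta<1$. Suppose that the edge problems have no eigenvalues with $0<\Re\lambda\le1-\delta$, and that the vertex problem has none on the lines $\Re\lambda=-1/2$ and $\Re\lambda=1/2-\beta$. Then $(u,p)$ is a sum of power-logarithmic solutions, corresponding to the eigenvalues between these lines, and a remainder $(v,q)$ such that
\[
W\,\big(|\nabla^2v|+|\nabla q|\big)\in L_2(\K),\qquad W=|x|^\beta\prod_j(r_j/|x|)^\delta.
\]
By Theorems \ref{t2d}, \ref{tstrip} and the discreteness of the spectrum (a vertical strip of finite width contains only finitely many eigenvalues), we may take $\delta<1/6$ and $\beta<1/4$ so that the only power-logarithmic terms are constants. Then $1/W$ belongs to $L_{12}$ on bounded sets, and H\"older's inequality gives $\nabla^2u,\nabla p\in L_{12/7}$. The last assertion is Sobolev's imbedding theorem. \epf

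\begin{Rem}
{\em Theorem \ref{tstrip} also makes the estimates of Green's matrix in \cite[Th.4.6]{mr05} explicit for the Neumann problem for the Stokes system in a convex cone. For the Green matrix corresponding to the weight $\beta=-3/4$, the limits of the eigenvalue-free strip are $\Lambda_-=0$ and $\Lambda_+>1/4$. In particular, its velocity components satisfy $|G_{i,j}(x,\xi)|\le c\,|x|^{1/4}|\xi|^{-5/4}$ for $|\xi|>2|x|$ and $i,j\le3$.}
\end{Rem}

\subsection{Singular solutions with smooth data}

\begin{Le}\label{lsing}
Let $\G$ coincide with $\K$ near the origin. Suppose that a problem of type {\em (I)} or {\em (II)} in $\K$ has an eigenvalue with $0<\Re\lambda<1$. Then there is a weak solution with $f\in C_0^\infty(\G)$ such that $\D u\notin L_q(\G)$ for $q=3/(1-\Re\lambda)$.
\end{Le}

\pf Let $b(u,v)=\int_\G\A\D u:\overline{\D v}\,dx$, and let $\cal N$ be the null space of the problem in $\G$. It consists of constants or rigid motions, or is trivial. Let $v^*$ be a nonzero homogeneous solution in $\K$ of degree $-1-\bar\lambda$. Let $\chi$ be a radial cut-off function with small support, equal to 1 near the origin. The functional
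\[
\Lambda(\phi)=\int_\G\big(\A\D(\chi v^*):\overline{\D\phi}-\A\D v^*:\overline{\D(\chi\phi)}\big)\,dx
\]
is continuous on $W^{1,2}(\G)$, since the integrand vanishes near the origin.

Let $\phi\in\cal N$ be homogeneous of degree $j\in\{0,1\}$. If $\chi(x)$ is replaced by $\chi(x/t)$, $0<t<1$, then $\Lambda(\phi)$ does not change, because $v^*$ is a solution. By homogeneity it is multiplied by $t^{j-\bar\lambda}$. Hence $\Lambda$ vanishes on $\cal N$, and there is a weak solution $v_0$ of the problem $b(v_0,\phi)=\Lambda(\phi)$.

The function $v=\chi v^*-v_0$ satisfies $b(v,\phi)=0$ for all admissible $\phi$ vanishing near the origin. Since $\D v\notin L_2$, it does not belong to $\cal N$. Choose $f\in C_0^\infty(\G)$ orthogonal to $\cal N$ with $\int f\cdot\bar v\,dx=1$, and let $u$ be a corresponding weak solution.

For small $r$ let $E_r=\K\cap\{r<|x|<2r\}$. Take a real function $\eta$ with $\eta=0$ for $|x|<r$, $\eta=1$ for $|x|>2r$ and $|\nabla\eta|\le c/r$. For every $\phi\in\cal N$,
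\[
1=b(u,\eta v)-b(\eta(u-\phi),v)\le\frac cr\,\big(\|\D u\|\,\|v\|+\|u-\phi\|\,\|\D v\|\big),
\]
where the norms are taken in $L_2(E_r)$. By the Poincar\'e or Korn inequality, $\phi$ can be chosen so that $\|u-\phi\|\le cr\|\D u\|$. By homogeneity of $v^*$ and Hardy's inequality for $v_0$, we have $r^{-1}\|v\|+\|\D v\|\le c\,r^{-\Re\lambda-1/2}$. Consequently,
\[
\|\D u\|_{L_2(E_r)}\ge c\,r^{\Re\lambda+1/2}.
\]
By H\"older's inequality, $\|\D u\|_{L_q(E_r)}\ge c>0$ for all small $r$. \epf

\begin{Th}\label{tsing}
{\em 1)} Let $\G$ be the unit cube and $q>4$. For each of the Dirichlet and Neumann problems, there are a real system of type {\em (I)} and a real $f\in C_0^\infty(\G)$ such that the weak solution does not belong to $W^{1,q}(\G)$. Likewise, for every $t>7/4$, they can be chosen so that the weak solution does not belong to $W^{t,2}(\G)$.

{\em 2)} There is a tetrahedron $\G$ such that, for the cubic crystal {\em (\ref{cubic})} with small $\delta$ and for some equilibrated force $f\in C_0^\infty(\G)$, the solution of the Neumann problem has unbounded stresses.
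\end{Th}

\pf Combine Lemma \ref{lsing} with Theorems \ref{tsharp} and \ref{tcub}, and take the real or the imaginary part of the solution. For the assertion on $W^{t,2}$, note that this space is imbedded into $W^{1,q}$ for some $q>4$ when $t>7/4$. \epf

\end{document}
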